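\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\br}{\bm{r}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bg}{\bm{g}}
\newcommand{\be}{\bm{e}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\dto}{\stackrel{d}{\to}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Fixed effects estimation without nondegeneracy]{Exact rates and Berry--Esseen bounds for misspecified linear panel data models without nondegeneracy conditions}
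\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a distribution theory for the fixed effects (FE) estimator under misspecification that needs no nondegeneracy condition and no relation between the numbers of individuals, $n$, and periods, $T$. Suppose that, given the individual effect, the data have $q>4$ moments and mixing coefficients of order $k^{-a}$. We compare the FE estimator with the solution of a linear system with Gaussian coefficients. The approximation is valid uniformly in $T$ for every such process if and only if $1/a+1/q<1/4$, and its error has the optimal order $n^{-1/2}$ when $1/a+1/q<1/6$. Galvao and Kato (2014) found two rates of convergence. We show that the coefficient vector has exactly five, namely $(nT^{J})^{-1/2}$ for $J=0,\dots,4$. A single coefficient can converge at the rate $(nT)^{-1/2}+n^{-k/2}$ for any $k$ up to the number of regressors, and every homogeneous polynomial in normal variables occurs as a limit. Clustered standard errors can then fail. We give a confidence region that remains valid and adapts to the rate of every linear combination.
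\end{abstract}

\maketitle

\section{Introduction}

A regression coefficient keeps a meaning when the regression is wrong, since it describes a best linear approximation (White, 1980). For panel data with individual effects, the corresponding theory is due to Galvao and Kato (2014), henceforth GK. They showed that the fixed effects (FE) estimator $\hat\bbeta$ converges to the slope $\bbeta_0$ of the best partially linear approximation to the conditional mean. Their main result, Proposition 3.1, states that after the incidental parameters bias is subtracted, $\hat\bbeta$ is asymptotically normal at the rate $n^{-1/2}$ or $(nT)^{-1/2}$, according to whether or not the conditional mean of the score varies across individuals.

The covariance matrix $\Sigma$ in that result may be singular, or even zero. In the affected directions the result gives only an upper bound on the rate, and the inference procedures of GK assume that $\Sigma$ is nonsingular. The result also gives no bound on the error of the approximation. Such a bound does not follow directly from the multivariate Berry--Esseen theorem, because the covariance matrix of the individual moments degenerates as $T$ grows, at different speeds in different directions.

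This paper has two goals. The first is to remove these limitations. Let $q$ be the number of moments and $a$ the polynomial mixing exponent, both conditional on the individual effect. We show that the law of $\hat\bbeta$ is close to that of the solution of a Gaussian linear system, uniformly in $T\ge2$, and we find the exact order of every linear combination of $\hat\bbeta$. The only requirement is $1/a+1/q<1/4$, and this requirement is necessary. The error is $O(n^{-1/2})$ if $1/a+1/q<1/6$, and we determine its best exponent between the two thresholds. As a consequence, the two rates of GK are the first two members of a complete list of five. We also classify the limit laws of a single coefficient, under conditions weaker than those of GK. These laws need not be normal.

The second goal is inference. We show that clustered standard errors can give coverage arbitrarily close to zero in a Gaussian random coefficients model. We then study an Anderson--Rubin region based on long differences. It needs no nondegeneracy condition, and it is valid over a range of $(n,T)$ that contains the range of GK.

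Rates that depend on the strength of dependence or heterogeneity appear in Hansen (2007), Liao and Yang (2018), Lu and Su (2023) and Fern\'andez-Val et al.\ (2022). See also Okui and Yanagi (2019) on heterogeneous dynamics. These papers concern Gaussian limits at rates between $n^{-1/2}$ and $(nT)^{-1/2}$. Non-Gaussian limits caused by common time effects are studied by Menzel (2021) and Hounyo and Lin (2026); here the individuals are independent. Polynomial limits at points where a gradient vanishes are familiar from Drton and Xiao (2016) and Bei and Navjeevan (2026). Our main technical step is Lemma \ref{lem:key}, which shows that the $L^2$ norm and a higher $L^\nu$ norm are equivalent on all centered linear combinations of within covariances, uniformly in $T$. It builds on the martingale decomposition of Gordin (1969). We are not aware of an earlier version of this lemma or of the classification of rates.

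Section \ref{sec:set} introduces the Gaussian analogue of the FE estimator and gives examples. Section \ref{sec:asy} contains the main results, Section \ref{sec:inf} treats inference, and Section \ref{sec:con} concludes. Proofs are in the Appendix.

{\bf Notation}: $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_s$ is the $L^s$ norm, and $\sd$ is the standard deviation. We write $\bz^{\otimes2}=\bz\bz'$ and $\langle B,Z\rangle=\mathrm{tr}(BZ)$. The first unit vector is $\be_1$.

{\bf Note on asymptotics}: The data generating process and the number $p$ of regressors are fixed. Constants may depend on them, but never on $n$ or $T$. Unless stated otherwise, limits are taken as $n\to\infty$ and $T=T_n\to\infty$.

\section{Fixed effects estimator and its Gaussian analogue}\label{sec:set}

We observe $\bz_{it}=(\bx_{it}',y_{it})'\in\R^{p+1}$ for $i\le n$ and $t\le T$. Let $c_i$ be the unobserved individual effect, and let a tilde denote deviation from the conditional mean given $c_i$. Put
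\[
A=\E[\tilde\bx_{it}^{\otimes2}],\qquad \bbeta_0=A^{-1}\E[\tilde\bx_{it}\tilde y_{it}],\qquad \epsilon_{it}=\tilde y_{it}-\tilde\bx_{it}'\bbeta_0 .
\]
Individual $i$ contributes the moments $M_i=(\hat A_i,\hat S_i)$, where
\[
\hat A_i=\frac1T\sum_{t=1}^T(\bx_{it}-\bar\bx_i)^{\otimes2},\qquad \hat S_i=\frac1T\sum_{t=1}^T(\bx_{it}-\bar\bx_i)(y_{it}-\bar y_i),
\]
and the score $\bg_i(\bb)=\hat S_i-\hat A_i\bb$. We regard $M_i$ as a vector in $\R^d$, $d=p(p+3)/2$, with mean $\mu_T=(A_T,S_T)$ and covariance matrix $\Omega_T$. For a pair $(H,F)$ let $\bbeta(H,F)=H^{-1}F$, with value $\bm0$ if $H$ is singular. With $\bar M=(\hat A,\hat S)=n^{-1}\sum_iM_i$, define
\[
\hat\bbeta=\bbeta(\bar M),\qquad \bbeta_T=\bbeta(\mu_T),\qquad \check\bbeta=\bbeta(\mu_T+n^{-1/2}W),\quad W\sim N(0,\Omega_T).
\]
Here $\hat\bbeta$ is the FE estimator and $\check\bbeta$ is its Gaussian analogue. The incidental parameters bias series in Proposition 3.1 of GK is the Neumann series of $\bbeta_T-\bbeta_0=A_T^{-1}\E[\bg_i(\bbeta_0)]$. Our centering $\bbeta_T$ is therefore the same as theirs.

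For $\br\in\R^p$ and $w=(H,F)$, define the homogeneous polynomials
\[
\pi_k(w)=\br'(-A_T^{-1}H)^{k-1}A_T^{-1}(F-H\bbeta_T),\qquad k\ge1 .
\]
Only the first $p$ of them matter.

\begin{lemma}\label{lem:CH}
If $A_T$ and $A_T+H$ are nonsingular, then
\[
\br'\{\bbeta(\mu_T+w)-\bbeta_T\}=\sum_{k=1}^p\lambda_k\pi_k(w),
\]
where the scalars $\lambda_k$ depend only on $A_T^{-1}H$ and satisfy $\lambda_k=1+O(\|A_T^{-1}H\|)$ as $A_T^{-1}H\to0$.
\end{lemma}

This suggests the rate
\begin{equation}\label{rho}
\rho_{nT}(\br)=\Big\{\sum_{k=1}^pn^{-k}\,\E[\pi_k(W)^2]\Big\}^{1/2}.
\end{equation}
The usual standard error estimates the contribution of $k=1$ alone. The following examples show the kinds of degeneracy that have to be covered.

{\em Example 1}. Two lags. If the regressors include $y_{i,t-1}$ and $y_{i,t-2}$, two diagonal entries of $\hat A_i$ differ only by end effects. The smallest eigenvalue of $\Omega_T$ is then $O(T^{-2})$.

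{\em Example 2}. Random coefficients. Let $p\ge2$. Let $c_i\in\R^p$ have first coordinate zero and other coordinates independent and uniform on $\{\pm\varsigma\}$, where $\varsigma=1/(2\sqrt p)$. Put $H(c)=-(\be_1c'+c\be_1')$. Given $c_i$, draw independently over time
\[
\bx_{it}\sim N(\bm0,I+H(c_i)),\qquad y_{it}=\bx_{it}'\{I+H(c_i)\}^{-1}c_i+\upsilon_{it},
\]
with independent $N(0,1)$ errors $\upsilon_{it}$. Then $A=I$ and $\bbeta_T=\bbeta_0=\bm0$. As $T\to\infty$ with $n$ fixed, $\be_1'\hat\bbeta$ tends to $\|\bar c\|^2/(1-\|\bar c\|^2)$, which is positive and of order $n^{-1}$.

{\em Example 3}. Fast rates. Let $p=1$, let $c_i$ be constant, and drop the index $i$.

(a) Let $y_t$ be i.i.d.\ $N(0,1)$ and $x_t=y_t-y_{t-1}$. Then $\beta_0=1/2$ and $g(\beta_0)=(y_T^2-y_0^2)/(2T)+O_\Pr(T^{-3/2})$.

(b) Let $\eta_t$ be i.i.d.\ Bernoulli$(1/2)$, $x_t=\eta_t-\eta_{t-1}$ and $y_t=(1-x_t^2)\upsilon_t$, with $\upsilon_t$ as above. Then $x_ty_t=0$, $\beta_0=0$, and $g(\beta_0)=-\bar x\bar y$ has order $T^{-3/2}$.

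(c) Let $w_t$ be a stationary scalar sequence. Independently, let $I_t$ be i.i.d.\ uniform on $\{1,2\}$. For $l=1,2$, let $\eta_t^l$ be the value of $w_s$ at the last date $s\le t$ with $I_s=l$. Put $(x_t,y_t)=(\eta_t^1-\eta_{t-1}^1,\eta_t^2-\eta_{t-1}^2)$. Only one variable moves at each date, so $x_ty_t=0$, $\beta_0=0$ and
\begin{equation}\label{ex3}
g(\beta_0)=-T^{-2}(\eta_T^1-\eta_0^1)(\eta_T^2-\eta_0^2).
\end{equation}

\section{Asymptotic properties of fixed effects estimator without nondegeneracy}\label{sec:asy}

We use the following conditions, in which $K$, $a>0$ and $q>4$ are constants.

\begin{description}
\item[(B1)] The sequences $(c_i,\bz_{i1},\bz_{i2},\dots)$ are i.i.d., and $c_i$ takes values in a Polish space. Given $c_i$, the process $\{\bz_{it}\}_t$ is stationary, and its strong mixing coefficients are a.s.\ at most $\alpha(k)$, where $\alpha(k)\le Kk^{-a}$ is nonincreasing.
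\item[(B2)] $\E[\|\tilde\bz_{it}\|^q\mid c_i]\le K$ a.s.
\item[(B3)] $A$ is nonsingular.
\end{description}

GK assume (B2) with $q=8+\delta$, (B3), and $\sum_kk\alpha(k)^{\delta/q}<\infty$. Their conditions imply (B1) with $a=2q/\delta$. Under geometric mixing, $a$ may be taken arbitrarily large.

Fix an integer $D\ge1$. Let $\mathcal B_D$ be the class of subsets of $\R^p$ defined by at most $D$ polynomial inequalities of degree at most $D$. For $D\ge2p$ it contains all half-spaces, rectangles and ellipsoids. Put
\[
\Delta_{nT}=\sup_{E\in\mathcal B_D}|\Pr(\hat\bbeta\in E)-\Pr(\check\bbeta\in E)| .
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that (B1)--(B3) hold and that $1/a+1/q<1/(2\nu)$ for some $\nu\in(2,3]$.

(i) There is a constant $C$ such that
\[
\Delta_{nT}\le Cn^{-(\nu-2)/2}\qquad\text{for all } n\ge1 \text{ and } T\ge2 .
\]

(ii) There is $T_0$ with the following property. Let $n\to\infty$ along any $T=T_n\ge T_0$ and any $\br=\br_n$ with $\rho=\rho_{nT}(\br)>0$. Then
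\begin{gather}
\br'(\hat\bbeta-\bbeta_T)=\sum_{k=1}^p\pi_k(\bar M-\mu_T)+O_\Pr(n^{-1/2}\rho),\label{exp}\\
\sup_{t\in\R}\Big|\Pr\{\br'(\hat\bbeta-\bbeta_T)\le t\}-\Pr\Big\{\sum_{k=1}^pn^{-k/2}\pi_k(W)\le t\Big\}\Big|\to0 .\label{kol}
\end{gather}
Both $\br'(\hat\bbeta-\bbeta_T)/\rho$ and its reciprocal are $O_\Pr(1)$. If instead $\rho=0$, then $\br'\hat\bbeta=\br'\bbeta_T$ a.s.\ on the event that $\hat A$ is nonsingular.
\end{theorem}

Thus \eqref{rho} is the exact order of every linear combination, and the remainder in \eqref{exp} is smaller by the factor $n^{-1/2}$ in every direction. Under geometric mixing, the theorem needs only $q>4$, and $q>6$ gives $\Delta_{nT}\le Cn^{-1/2}$. The next result shows that neither the condition nor the exponent can be improved.

\begin{proposition}\label{prop:sharp}
Let $p=1$, $q>4$ and $a>0$. For each of the following statements there is a process that satisfies (B1)--(B3) and for which the statement holds.

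(i) If $1/a+1/q\ge1/4$, then $\liminf_{T\to\infty}\Delta_{nT}\ge1/2$ for every $n$.

(ii) If $1/(2\nu)<1/a+1/q<1/4$ with $\nu\le3$, then $\sup_T\Delta_{nT}$ is not $O(n^{-(\nu-2)/2})$.

(iii) For some $c>0$, $\sup_T\Delta_{nT}\ge cn^{-1/2}$ for every $n$.
\end{proposition}

In the parametrization of GK, their assumptions imply $\sup_T\Delta_{nT}\to0$ when $\delta<4$ and $\sup_T\Delta_{nT}=O(n^{-1/2})$ when $\delta<1$. When $\delta>4$, the process constructed for part (i) satisfies their assumptions, so the approximation can fail.

We next list the possible rates of the whole vector.

\begin{corollary}\label{cor:five}
Suppose that (B1)--(B3) hold and $1/a+1/q<1/4$. Either $\hat\bbeta=\bbeta_0$ a.s.\ whenever $\hat A$ is nonsingular, or there are $J\in\{0,1,2,3,4\}$ and a matrix $\Sigma_J\ne0$ such that
\[
\sqrt{nT^J}\,(\hat\bbeta-\bbeta_T)\dto N(\bm0,A^{-1}\Sigma_JA^{-1}).
\]
Each of the five values of $J$ occurs.
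\end{corollary}

The cases $J=0,1$ are those of GK. In the other three their limit is the point mass at zero. The number five has a simple source. A partial sum of a mixing process is a martingale of order $T^{1/2}$ plus an end effect of order one. The score consists of a conditional mean, a centered time average, and a product of two centered time averages. Its terms therefore have orders $1$, $T^{-1/2}$, $T^{-1}$, $T^{-3/2}$ and $T^{-2}$. The proof shows that a term which vanishes in the limit vanishes for every $T$, and that terms of different orders cannot cancel. The matrix $\Sigma_J$ is given in \eqref{SigmaJ}.

A single linear combination can behave differently from the vector. Define
\begin{gather*}
H_i=\E[\tilde\bx_{it}^{\otimes2}\mid c_i]-A,\qquad \bm s_i=\E[\tilde\bx_{it}\epsilon_{it}\mid c_i],\qquad V_2=\Var(\bm s_i),\\
V_1=\lim_{T\to\infty}\Var\Big\{T^{-1/2}\sum_{t=1}^T(\tilde\bx_{it}\epsilon_{it}-\bm s_i)\Big\}.
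\end{gather*}
Let $(\mathsf H,\mathsf s)$ be centered Gaussian with the covariance of $(H_i,\bm s_i)$, and put
\[
\Pi_k=\br'(-A^{-1}\mathsf H)^{k-1}A^{-1}\mathsf s .
\]
The {\em order} of $\br$ is the smallest $k\le p$ for which $\Pi_k$ is not a.s.\ zero. It is $\infty$ if there is no such $k$.

\begin{theorem}\label{thm:contrast}
Suppose that (B1)--(B3) hold and $1/a+4/q<1$.

(i) If $\br$ has order $k\le p$, then
\[
\br'(\hat\bbeta-\bbeta_T)=(nT)^{-1/2}Z_n+n^{-k/2}\Pi_{k,n},\qquad (Z_n,\Pi_{k,n})\dto(Z,\Pi_k),
\]
where $Z\sim N(0,\br'A^{-1}V_1A^{-1}\br)$ is independent of $\Pi_k$. If the order is $\infty$, the same holds without the second term.

(ii) With $p$ regressors, every order $1,\dots,p,\infty$ occurs. Moreover, let $f\ne0$ be any homogeneous polynomial of degree $k\ge1$, and let $X$ be a standard normal vector. For some $p$ there is a Gaussian random coefficients model, with strictly exogenous regressors and i.i.d.\ periods given $c_i$, in which $\be_1$ has order $k$ and $\Pi_k$ has the law of $f(X)$.
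\end{theorem}

The assumptions of GK give $1/a+4/q=1/2$. Hence part (i) contains their limit theorem, with $4+\delta$ moments in place of $8+\delta$. If $\br$ has order $k\ge2$ and $\br'A^{-1}V_1A^{-1}\br>0$, the Gaussian term dominates for $T\ll n^{k-1}$ and the polynomial term for $T\gg n^{k-1}$.

\begin{remark}[Relation with GK]
In the arXiv version of GK, the discussion following Proposition 3.1 considers directions with $\br'A^{-1}\bm s_i=0$ a.s. It states that the term of order $n^{-1}$ is a constant, so that the limit is a shifted normal law when $T/n$ converges to a positive number. That constant is only the mean of the term. In Example 2, if $T/n\to\lambda>0$, then $\sqrt{nT}\,\be_1'\hat\bbeta\dto Z+\sqrt\lambda\,\varsigma^2\chi^2_{p-1}$, which is not normal. Their Proposition 3.1 itself is not affected.
\end{remark}

\begin{remark}[Dependence of the constant on the process]
The constant in Theorem \ref{thm:main}(i) cannot depend on $(p,D,\nu,K,a,q,A)$ alone. Take $y_{it}=c_ix_{it}$, with $x_{it}$ i.i.d.\ $N(0,1)$ and $c_i$ Bernoulli$(1/n)$. Then $\Pr(\hat\beta=0)\to e^{-1}$, whereas $\Pr(\check\beta=0)=0$. Lemma \ref{lem:BE} gives a bound that is uniform over processes with a bounded standardized moment.
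\end{remark}

\section{Inference}\label{sec:inf}

\subsection{Clustered covariance matrix estimator}

The clustered standard error of $\br'\hat\bbeta$ (Arellano, 1987) is given by $\hat\sigma^2=n^{-2}\sum_i\{\br'\hat A^{-1}\bg_i(\hat\bbeta)\}^2$. It can fail even when there is no incidental parameters bias and $V_1$ is nonsingular.

\begin{proposition}\label{prop:ccm}
In Example 2, if $\br=\be_1$ and $T/n\to\infty$, then $\br'(\hat\bbeta-\bbeta_0)/\hat\sigma\dto\frac12(\chi^2_{p-1})^{1/2}$.
\end{proposition}

The nominal 95\% interval thus has limiting coverage of about 50\% when $p=17$, and the limit tends to zero as $p$ grows.

\subsection{A confidence region based on long differences}

We combine two known devices. The first is long differencing (Griliches and Hausman, 1986; see also Han, Phillips and Sul, 2014), which reduces the bias. Let $T$ be a multiple of four, dropping up to three periods if necessary. Let $\mathcal T_1,\dots,\mathcal T_4$ be the consecutive quarters of the sample. Define $M_i^\circ=(\hat A_i^\circ,\hat S_i^\circ)$ as the $(\bx,\bx)$ and $(\bx,y)$ blocks of
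\begin{equation}\label{LD}
\frac4{T^2}\sum_{j=1}^2\sum_{s\in\mathcal T_j}\sum_{t\in\mathcal T_{j+2}}(\bz_{is}-\bz_{it})^{\otimes2}.
\end{equation}
A superscript $\circ$ indicates that $M_i^\circ$ replaces $M_i$. The proof of Theorem \ref{thm:main} also covers $\hat\bbeta^\circ$, so $\rho^\circ_{nT}(\br)$ is the exact rate of $\br'\hat\bbeta^\circ$.

The second device is the statistic of Anderson and Rubin (1949), in the singularity-robust form of Andrews and Guggenberger (2019). Let $\bar\bg(\bb)$ and $\hat\Sigma(\bb)$ be the sample mean and sample covariance matrix of the $\bg_i^\circ(\bb)$. Let $\chi^2_{k,1-\tau}$ be the $1-\tau$ quantile of $\chi^2_k$, equal to zero if $k=0$. With $+$ denoting the Moore--Penrose inverse, put
\[
\mathcal C=\big\{\bb:\ \bar\bg(\bb)\in\mathrm{range}\,\hat\Sigma(\bb),\ \ n\,\bar\bg(\bb)'\hat\Sigma(\bb)^+\bar\bg(\bb)\le\chi^2_{\mathrm{rank}\,\hat\Sigma(\bb),1-\tau}\big\}.
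\]

\begin{theorem}\label{thm:inf}
Suppose that (B1)--(B3) hold and $1/a+1/q<1/4$.

(i) If $nT^4\alpha(T/4)^{2-4/q}\to0$, then $\Pr(\bbeta_0\in\mathcal C)\to1-\tau$. The only exception is the case where $\bg_i^\circ(\bbeta_0)=\bm0$ a.s.\ for all $T$, in which the coverage is one. If $V_1+V_2$ is nonsingular, the factor $T^4$ can be replaced by $T$.

(ii) There are random variables $C_n=O_\Pr(1)$ such that, with probability tending to one,
\[
|\br'(\bb-\bb^*)|\le C_n\,\rho^\circ_{nT}(\br)\qquad\text{for all }\bb,\bb^*\in\mathcal C\text{ and all }\br .
\]
Moreover, $|\rho^\circ_{nT}(\br)-\rho_{nT}(\br)|\le C\|\br\|(nT)^{-1/2}$.
\end{theorem}

Since $a(2-4/q)>8$, the condition in (i) holds whenever $n=O(T^4)$. Under geometric mixing it holds when $T\ge C\log n$ for a large enough $C$. The jackknife procedures in GK require $n=o(T^3)$ or $n=o(T^4)$ together with a nonsingular $\Sigma$, although they allow slower mixing when $\delta\ge4$. Projections of $\mathcal C$ give simultaneous intervals for all linear combinations. Each is conservative in general, but has length of at most the order of the sampling error in its own direction.

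\section{Concluding remarks}\label{sec:con}

We have obtained the exact rate of every linear combination of the FE estimator under misspecification, together with a Berry--Esseen bound that is uniform in $T$. No nondegeneracy condition is needed, and the trade-off between moments and mixing is sharp. The rate of approximation on the boundary $1/a+1/q=1/(2\nu)$ is determined only up to an arbitrarily small power of $n$. We have not treated a growing number of regressors or cross section dependence, and we have not examined the finite sample performance of $\mathcal C$.

\appendix

\section{Proofs for Sections \ref{sec:set} and \ref{sec:asy}}

\subsection{Results from the literature}

\begin{theorem}[McLeish, 1975; Yokoyama, 1980]\label{thm:mix}
Let $\xi_t$ be a fixed real function of the $t$-th term of a stationary process with natural filtration $\mathcal F_t$ and mixing coefficients $\alpha(k)\le Kk^{-a}$. Suppose that $\E[\xi_t]=0$ and $\|\xi_t\|_s\le K'$.

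(i) For $1\le l\le s$, $\|\E[\xi_k\mid\mathcal F_0]\|_l\le6K'\alpha(k)^{1/l-1/s}$.

(ii) If $2<l<s$ and $a(1/l-1/s)>1/2$, then $\|\sum_{t=1}^T\xi_t\|_l\le CT^{1/2}$, where $C$ depends only on $(l,s,a,K,K')$.
\end{theorem}

By H\"older's inequality, (i) bounds covariances at lag $k$ by $C\alpha(k)^{1-2/s}$. We always apply the theorem conditionally on $c_i$.

\begin{theorem}[Bhattacharya and Rao, 1976, Section 15]\label{thm:BR}
Let $Y_i$ be i.i.d.\ in $\R^k$ with mean zero and identity covariance. Put $\varepsilon=n^{-1/2}\E\|Y_1\|^3$, and let $X\sim N(0,I_k)$. For every Borel set $E$,
\[
\Big|\Pr\Big(n^{-1/2}\sum_iY_i\in E\Big)-\Pr(X\in E)\Big|\le C\varepsilon+C\sup_y\Pr\{\mathrm{dist}(X+y,\partial E)\le C\varepsilon\},
\]
where $C$ depends only on $k$.
\end{theorem}

\begin{theorem}[Wongkew, 1993]\label{thm:W}
For a nonzero polynomial on $\R^k$ and $\varepsilon\le1$, the points of a unit ball within distance $\varepsilon$ of its zero set have volume at most $C\varepsilon$. The constant depends only on $k$ and the degree.
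\end{theorem}

\begin{theorem}[Heyde, 1967]\label{thm:H}
Let $\xi_i$ be i.i.d.\ with finite positive variance. Let $\Delta_n$ be the Kolmogorov distance between their standardized sum and $N(0,1)$. For $2<s<3$, $\sum_nn^{s/2-2}\Delta_n<\infty$ if and only if $\E|\xi_1|^s<\infty$.
\end{theorem}

\subsection{Proof of Lemma \ref{lem:CH}}

Put $Q=-A_T^{-1}H$. Then
\[
\bbeta(\mu_T+w)-\bbeta_T=(I-Q)^{-1}A_T^{-1}(F-H\bbeta_T).
\]
Write $\det(tI-Q)=\sum_{j=0}^p\gamma_jt^j$, so that $\gamma_p=1$ and $\gamma_j=O(\|Q\|)$ for $j<p$. The Cayley--Hamilton theorem gives $\sum_j\gamma_j(I-Q^j)=(\sum_j\gamma_j)I$. Multiplying by $(I-Q)^{-1}$ yields $(I-Q)^{-1}=\sum_{k=1}^p\lambda_kQ^{k-1}$, with $\lambda_k=\sum_{j\ge k}\gamma_j/\sum_j\gamma_j$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We need two lemmas. Write $\Omega_T=\Lambda\Lambda'$, where $\Lambda$ has full column rank $k_T$, and write $M_i=\mu_T+\Lambda Y_i$. Then $Y_i$ has mean zero and identity covariance. Put $\kappa_T=\E\|Y_i\|^\nu$.

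\begin{lemma}\label{lem:BE}
For i.i.d.\ $M_i$ and $\nu\in(2,3]$, we have $\Delta_{nT}\le C\kappa_Tn^{1-\nu/2}$, where $C$ depends only on $(p,D)$.
\end{lemma}

\begin{proof}
We may assume that $k_T\ge1$ and that $\varepsilon=\kappa_Tn^{1-\nu/2}$ is small. Call a subset of $\R^{k_T}$ admissible if membership in it is determined by the signs of at most $D+1$ polynomials of degree at most $2Dp$. By Cramer's rule, $\{x:\bbeta(\mu_T+n^{-1/2}\Lambda x)\in E\}$ is admissible for $E\in\mathcal B_D$. Invertible affine maps preserve admissibility.

The boundary of an admissible set lies in the union of the zero sets of those defining polynomials that are not identically zero. Cover $\R^{k_T}$ by a lattice of unit balls, apply Theorem \ref{thm:W} to each, and sum the Gaussian weights. This shows that the $t$-neighborhood of any translate of the boundary has standard normal measure at most $Ct$.

Let $Y_i^\dagger=Y_i1\{\|Y_i\|\le\sqrt n\}$. Then $\Pr(Y_i^\dagger\ne Y_i\text{ for some }i)\le\varepsilon$, and
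\[
\sqrt n\,\|\E Y_i^\dagger\|\le\varepsilon,\qquad\|\Var(Y_i^\dagger)-I\|\le2\varepsilon,\qquad n^{-1/2}\E\|Y_i^\dagger\|^3\le\varepsilon .
\]
Apply Theorem \ref{thm:BR} to the standardized $Y_i^\dagger$. On admissible sets, the law of $n^{-1/2}\sum_iY_i^\dagger$ is within $C\varepsilon$ of the normal law with the same mean and covariance. That normal law is within $C\varepsilon$ of $N(0,I)$ in total variation.
\end{proof}

The second lemma shows that $\kappa_T$ is bounded. We treat $M_i$ and $M_i^\circ$ together and drop the index $i$. Split the sample into $L$ consecutive blocks of length $T'=T/L$, and let $\bar\bz_j$ be the average of $\tilde\bz_t$ over block $j$. The entries of $M_i$ and of $M_i^\circ$ are entries of a matrix
\begin{equation}\label{Z}
\mathcal Z_T=\frac1T\sum_{t=1}^T\tilde\bz_t^{\otimes2}-\sum_{j,k=1}^L\omega_{jk}\bar\bz_j\bar\bz_k' .
\end{equation}
For $M_i$ we take $L=1$ and $\omega_{11}=1$. For $M_i^\circ$, expanding \eqref{LD} gives $L=4$, with $\omega_{jk}=1/4$ if $|j-k|=2$ and $\omega_{jk}=0$ otherwise. In both cases $\omega_{jk}=\omega_{kj}=\omega_{L+1-j,L+1-k}$.

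Extend the process to $t\in\mathbb Z$ by conditional stationarity. Put $\mathcal F_t=\sigma(c,\bz_s:s\le t)$, $\Gamma(c)=\E[\tilde\bz_t^{\otimes2}\mid c]$ and $\Gamma=\E[\Gamma(c)]$. Following Gordin (1969), define
\[
v_t=\sum_{k\ge1}\E[\tilde\bz_{t+k}\mid\mathcal F_t],\qquad G_t=\sum_{k\ge1}\E[\tilde\bz_{t+k}^{\otimes2}-\Gamma(c)\mid\mathcal F_t].
\]
We have $a\{1/(2\nu)-1/q\}>1$. By Theorem \ref{thm:mix}(i), the first series converges in $L^{2\nu}$ and the second in $L^\nu$. Therefore
\[
\tilde\bz_t=u_t+v_{t-1}-v_t,\qquad \tilde\bz_t^{\otimes2}-\Gamma(c)=m_t+G_{t-1}-G_t,
\]
where $u_t\in L^{2\nu}$ and $m_t\in L^\nu$ are stationary martingale differences.

Let $(N_j,U_j)$ be $T'^{-1/2}$ times the sum of $(m_t,u_t)$ over block $j$. Let $(G^j,v^j)=(G_{jT'},v_{jT'})$, $j=0,\dots,L$, be the boundary values, and put $\dot v_j=v^{j-1}-v^j$. Collect the $(N_j,U_j)$ and the $(G^j,v^j)$ in a vector $\zeta_T$. Since $\bar\bz_j=T'^{-1/2}U_j+T'^{-1}\dot v_j$, every symmetric matrix $B$ satisfies
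\begin{equation}\label{five}
\langle B,\mathcal Z_T-\Gamma\rangle=\sum_{l=0}^4T'^{-l/2}\xi_l^T(B),
\end{equation}
where
\begin{align*}
\xi_0^T(B)&=\langle B,\Gamma(c)-\Gamma\rangle,\\
\xi_1^T(B)&=L^{-1}\textstyle\sum_j\langle B,N_j\rangle,\\
\xi_2^T(B)&=L^{-1}\langle B,G^0-G^L\rangle-\textstyle\sum_{j,k}\omega_{jk}U_j'BU_k,\\
\xi_3^T(B)&=-2\textstyle\sum_{j,k}\omega_{jk}U_j'B\dot v_k,\\
\xi_4^T(B)&=-\textstyle\sum_{j,k}\omega_{jk}\dot v_j'B\dot v_k .
\end{align*}
By Burkholder's inequality, each $\xi_l^T(B)$ is bounded in $L^\nu$ uniformly in $T$.

Let $\zeta$ be a vector of the same form whose $2L+1$ components are independent given $c$. Each of its components $(N_j,U_j)$ is conditionally centered normal, with the conditional covariance of $(m_1,u_1)$. Each $(G^j,v^j)$ has the conditional law of $(G_0,v_0)$. Define $\xi_l(B)$ by the formulas above with $\zeta$ in place of $\zeta_T$.

\begin{lemma}\label{lem:key}
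Under the conditions of Theorem \ref{thm:main}, there are $T_0$ and $C$ such that, for all $T\ge T_0$ and all symmetric $B$,
\begin{gather*}
\sum_{l=0}^4T^{-l/2}\|\xi_l(B)\|_2\le C\,\sd(\langle B,\mathcal Z_T\rangle),\\
\|\langle B,\mathcal Z_T-\Gamma\rangle\|_\nu\le C\sum_{l=0}^4T^{-l/2}\|\xi_l(B)\|_2 .
\end{gather*}
Consequently $\sup_T\kappa_T<\infty$.
\end{lemma}

\begin{proof}
{\bf Step 1}: (For a.e.\ $c$, $\zeta_T\dto\zeta$ given $c$ as $T\to\infty$.) Mixing implies ergodicity. Hence each component has the right limit, by the martingale central limit theorem or by stationarity.

It remains to prove asymptotic independence. Up to $o_\Pr(1)$, $(N_j,U_j)$ equals the normalized sum of $(\tilde\bz_t^{\otimes2}-\Gamma(c),\tilde\bz_t)$ over block $j$, with $\lfloor\sqrt T\rfloor$ periods removed at each end. By martingale convergence, $(G^j,v^j)$ equals, up to $o_\Pr(1)$, its conditional expectation given $c$ and the $\bz_t$ with $jT'-\sqrt T/2\le t\le jT'$. These $2L+1$ approximations depend on stretches of time whose mutual distances diverge. By mixing, their joint characteristic function factorizes in the limit.

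{\bf Step 2}: (If $\xi_l(B)=0$ a.s., then $\xi_l^T(B)=0$ a.s.\ for every $T$.) The conditional support $\mathcal S(c)$ of $\zeta$ is a product. Its factors are $L$ copies of the range of the conditional covariance of $(m_1,u_1)$, and $L+1$ copies of the conditional support of $(G_0,v_0)$. Each component of $\zeta_T$ lies a.s.\ in the corresponding factor, so $\zeta_T\in\mathcal S(c)$ a.s. A continuous function that vanishes a.s.\ at $\zeta$, given $c$, vanishes on all of $\mathcal S(c)$. It therefore vanishes at $\zeta_T$.

{\bf Step 3}: (If $\sum_l\xi_l(B_l)$ is a.s.\ constant, then each $\xi_l(B_l)$ is a.s.\ zero.) For a.e.\ $c$, the identity holds at every point of $\mathcal S(c)$. The coordinates $(N_j,U_j)$ range over a linear space, so we may separate the terms by their degree in these coordinates.

Degree two gives $\sum\omega_{jk}U_j'B_2U_k=0$.

Degree one gives $\xi_1(B_1)+\xi_3(B_3)=0$. The first term does not involve the boundary values, and the second vanishes when these are all equal. Hence both terms vanish.

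Degree zero shows that
\[
\xi_0(B_0)+L^{-1}\langle B_2,G^0-G^L\rangle+\xi_4(B_4)
\]
equals the constant. Taking equal boundary values shows that $\xi_0(B_0)$ equals the constant, which is then zero because $\E[\xi_0(B_0)]=0$. Reversing the order of the boundary values preserves $\mathcal S(c)$. It changes the sign of the second term and, by the symmetry of $\omega$, leaves the third unchanged. Hence both terms vanish.

{\bf Step 4}: For each $l$, choose matrices $B_{lj}$ such that the $\xi_l(B_{lj})$ form an orthonormal basis in $L^2$ of the range of the linear map $\xi_l$. Stack these variables over $(l,j)$ in a vector $\Xi$, and stack the $\xi_l^T(B_{lj})$ in $\Xi_T$. By Step 3, $\Var(\Xi)$ is nonsingular. By Step 1 and boundedness in $L^\nu$ with $\nu>2$, we have $\Var(\Xi_T)\to\Var(\Xi)$. So the eigenvalues of $\Var(\Xi_T)$ are bounded away from zero for $T\ge T_0$.

Given $B$, write $\xi_l(B)=\sum_j\theta_{lj}\xi_l(B_{lj})$, so that $\sum_j\theta_{lj}^2=\|\xi_l(B)\|_2^2$. By Step 2, the same relation holds for $\xi_l^T$. Thus \eqref{five} is the inner product of $\Xi_T$ with the nonrandom vector $(T'^{-l/2}\theta_{lj})_{l,j}$. Both inequalities follow.

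Each coordinate of $Y_i$ has unit variance and is of the form $\langle B,\mathcal Z_T-\E\mathcal Z_T\rangle$. Hence $\kappa_T\le C$ for $T\ge T_0$. For the finitely many smaller $T$, $\kappa_T$ is finite because $2\nu<q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemmas \ref{lem:BE} and \ref{lem:key}.

For (ii), note that $\Omega_T$ is bounded and $A_T\to A$. Enlarge $T_0$ so that $A_T^{-1}$ is bounded for $T\ge T_0$. Put $f_k(x)=n^{-k/2}\pi_k(\Lambda x)$. This polynomial is homogeneous of degree $k$, and $\sum_k\E[f_k(X)^2]=\rho^2$ for standard normal $X$. All norms on a finite-dimensional space of polynomials are equivalent, so $|f_k(x)|\le C\rho\|x\|^k$. Lemma \ref{lem:CH} now gives, for $\|x\|\le\sqrt n/C$ and all $\br$,
\begin{equation}\label{det}
\Big|\br'\{\bbeta(\mu_T+n^{-1/2}\Lambda x)-\bbeta_T\}-\sum_{k=1}^pf_k(x)\Big|\le Cn^{-1/2}\rho\,(1+\|x\|)^{p+1}.
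\end{equation}
Taking $x=X_n=n^{-1/2}\sum_iY_i=O_\Pr(1)$ proves \eqref{exp}. If $\rho=0$, every $f_k$ vanishes identically, and Lemma \ref{lem:CH} gives the last claim.

Let $\rho>0$. Every subsequence has a further subsequence along which $k_T$ is constant and $\sum_kf_k/\rho$ converges to a polynomial $f$. The homogeneous parts of $f$ have squared $L^2$ norms summing to one, and $f(0)=0$. So $f$ is not constant and $f(X)$ has no atoms. Since $\kappa_T$ is bounded, Lyapunov's theorem gives $X_n\dto X$. Hence $\br'(\hat\bbeta-\bbeta_T)/\rho$ and $\sum_kf_k(X)/\rho$ both converge in law to $f(X)$. This proves \eqref{kol} and the two tightness statements.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

For (iii), take $y_{it}=c_ix_{it}$, with $x_{it}$ i.i.d.\ $N(0,1)$ and independent fair signs $c_i$. As $T\to\infty$ with $n$ fixed, $\hat\beta\to\bar c$ in probability and $\check\beta\dto N(0,1/n)$. The law of $\bar c$ has an atom of size at least $cn^{-1/2}$, which proves the claim.

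For (i) and (ii), define $\nu_0$ by $1/a+1/q=1/(2\nu_0)$. In case (ii), $2<\nu_0<\nu\le3$. In case (i) we may increase $a$ so that $\nu_0=2$. We use Example 3(c) with
\[
w_t=\sum_{j\ge2}w_t^{(j)},\qquad w_t^{(j)}=b_j\sum_{u\in\mathbb Z}P_{ju}\,(2^j-|t-u|)_+,\qquad b_j=2^{ja/q}j^{-1/(2\nu_0)},
\]
where the $P_{ju}$ are independent Poisson variables with mean $2^{-j(a+1)}$.

{\bf Step 1}: (Moments.) Let $P_j=\sum_{|u|\le2^j}P_{ju}$. For each $l\ge1$, $\E[P_j^l]\le C2^{-ja}$. We have $w_0^{(j)}\le2^jb_jP_j$ and $1+a/q=a/(2\nu_0)$. Minkowski's inequality therefore gives $w_0\in L^l$ for $l<2\nu_0$.

Next, $|w_0-w_{-1}|\le\sum_jb_jP_j$. By Rosenthal's inequality,
\[
\E|w_0-w_{-1}|^q\le C\sum_jj^{-q/(2\nu_0)}+C\Big(\sum_jb_j2^{-ja}\Big)^q<\infty .
\]
Each of $x_t$ and $y_t$ is zero or a sum of an independent geometric number of increments of $w$. So (B2) holds. Both have mean zero, and $A=\E[x_t^2]>0$.

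With probability at least $c2^{-ja}$, some $P_{ju}$ with $|u|<2^{j-1}$ is positive. In that event, $w_0^{(j)}$ and $w_{-1}^{(j)}$ are both at least $2^{j-1}b_j$. All terms are nonnegative, so
\begin{equation}\label{inf}
\E[\min(w_0,w_{-1})^{2\nu_0}]\ge c\sum_j(2^jb_j)^{2\nu_0}2^{-ja}=c\sum_jj^{-1}=\infty .
\end{equation}

{\bf Step 2}: (Mixing.) Reconstruct $(\eta_t)_{t\ge k}$ using only the labels $I_s$ with $s\ge k/2$, and only those $P_{ju}$ whose tent $(2^j-|t-u|)_+$ vanishes for all $t\le0$. The result is independent of $(\eta_t)_{t\le0}$. It differs from the original only if one label is missing from $[k/2,k]$, or if some $P_{ju}>0$ has a tent reaching both $t\le0$ and $t\ge k/2$. These events have total probability at most
\[
C2^{-k/2}+\sum_{j:\,2^{j+2}>k}2^{1-ja}\le Ck^{-a}.
\]
Hence $(\eta_t)$, and with it $(x_t,y_t)$, satisfies (B1).

{\bf Step 3}: By \eqref{ex3} and mixing, as $T\to\infty$,
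\[
T^2\hat S_i\dto\xi=-(\eta^1-\eta_*^1)(\eta^2-\eta_*^2),
\]
where $\eta$ and $\eta_*$ are independent copies of $\eta_0$. The variables $T^2\hat S_i$ are bounded in $L^l$ for $l<\nu_0$. With probability $1/4$ the labels give $\eta_0=(w_0,w_{-1})$. Restricting $\eta_*$ to a bounded set and using \eqref{inf}, we get $\E|\xi|^{\nu_0}=\infty$.

Also $\hat A_i\to A$ in $L^2$ and $T^2\beta_T\to\E[\xi]/A$. Thus, for fixed $n$,
\[
T^2(\hat\beta-\beta_T)\dto\frac1{nA}\sum_{i=1}^n(\xi_i-\E[\xi]),
\]
with i.i.d.\ copies $\xi_i$ of $\xi$. On the other hand, $T^2(\check\beta-\beta_T)$ is a centered normal variable with variance $\Var\{T^2g_i(\beta_T)\}/n$, divided by a variable that tends to $A$ in probability.

If $\nu_0=2$, this variance diverges by Fatou's lemma. Then $\Pr\{T^2(\check\beta-\beta_T)\le R\}\to1/2$ for every $R$, while $T^2(\hat\beta-\beta_T)$ is tight. This proves (i).

If $\nu_0>2$, the variance tends to $\Var(\xi)/n$. Then $\liminf_T\Delta_{nT}\ge\Delta_n$, in the notation of Theorem \ref{thm:H}. That theorem, with $s=\nu_0<\nu$, excludes $\Delta_n=O(n^{1-\nu/2})$. This proves (ii). \qed

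\subsection{Proof of Corollary \ref{cor:five}}

Choose $\nu\in(2,3]$ as in Theorem \ref{thm:main}. For $\bm u\in\R^p$, let $B_{\bm u}$ be the symmetric matrix with $\bz'B_{\bm u}\bz=(\bm u'\bx)(y-\bx'\bbeta_0)$. Then $\langle B_{\bm u},\mathcal Z_T\rangle=\bm u'\bg_i(\bbeta_0)$ and $\langle B_{\bm u},\Gamma\rangle=0$. Define random vectors $\bm\xi_l$ by $\bm u'\bm\xi_l=\xi_l(B_{\bm u})$.

If all five vanish, then \eqref{five} and Step 2 of Lemma \ref{lem:key} give $\bg_i(\bbeta_0)=\bm0$ a.s. This is the first alternative.

Otherwise, let $J$ be the first index with $\bm\xi_J\ne\bm0$. By Steps 1 and 2, $(T^{J/2}\bg_i(\bbeta_0),\hat A_i)$ is bounded in $L^\nu$ and converges in law to $(\bm\xi_J,A+H_i)$. Hence $T^{J/2}(\bbeta_T-\bbeta_0)\to A^{-1}\E[\bm\xi_J]$. The centered vector $T^{J/2}\bg_i(\bbeta_T)$ is therefore bounded in $L^\nu$, and its covariance matrix converges to
\begin{equation}\label{SigmaJ}
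\Sigma_J=\Var\big(\bm\xi_J-H_iA^{-1}\E[\bm\xi_J]\big).
\end{equation}
If $J=0$, this equals $V_2\ne0$. If $J\ge1$, it is nonzero by Step 3, because each entry of $H_i$ has the form $\xi_0(B)$. Now apply Lyapunov's theorem to $\hat\bbeta-\bbeta_T=\hat A^{-1}n^{-1}\sum_i\bg_i(\bbeta_T)$.

The process used for Proposition \ref{prop:sharp}(iii) has $J=0$. Independent i.i.d.\ normal $x_{it}$ and $y_{it}$ give $J=1$. Examples 3(a), 3(b) and 3(c), the last with i.i.d.\ normal $w_t$, give $J=2$, $3$ and $4$. \qed

\subsection{Proof of Theorem \ref{thm:contrast}}

{\bf Part (i)}: Write $M_i=\mu_0+h_i+R_i-Q_i$. The four terms are the relevant blocks of
\[
\Gamma,\qquad\Gamma(c_i)-\Gamma,\qquad T^{-1}\sum_t\{\tilde\bz_{it}^{\otimes2}-\Gamma(c_i)\},\qquad\bar{\tilde\bz}_i^{\otimes2},
\]
respectively. Since $a(1-4/q)>1$, we can choose $\nu>2$ with $a(1/\nu-2/q)>1/2$. Theorem \ref{thm:mix} gives $\|R_i\|_\nu=O(T^{-1/2})$. It also gives the convergence of $T\Var(R_i)$ and the bound $\|\E Q_i\|=O(T^{-1})$.

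Define $l$ by $1/l=1/\nu-1/q$. Theorem \ref{thm:mix}(ii) gives $\|\bar{\tilde\bz}_i\|_l=O(T^{-1/2})$, while $\|\bar{\tilde\bz}_i\|_q=O(1)$. Because $(1/l+1/q)/2<1/4$, H\"older's inequality yields $\|\bar{\tilde\bz}_i\|_4=o(T^{-1/4})$. Hence $\|Q_i\|_2=o(T^{-1/2})$.

Let $\vartheta=\br'\bbeta(\cdot)$, which is smooth near $\mu_0$. We have $\mu_T-\mu_0=O(T^{-1})$ and $\bar M-\mu_T=\bar h+\bar R+o_\Pr\{(nT)^{-1/2}\}$. Also $\bar h=O_\Pr(n^{-1/2})$ and $\bar R=O_\Pr\{(nT)^{-1/2}\}$. Therefore
\[
\vartheta(\bar M)-\vartheta(\mu_T)=\{\vartheta(\mu_0+\bar h)-\vartheta(\mu_0)\}+\nabla\vartheta(\mu_0)'\bar R+o_\Pr\{(nT)^{-1/2}\}.
\]
The vectors $(h_i,\sqrt TR_i)$ are bounded in $L^\nu$. Their two parts are uncorrelated, because $\E[R_i\mid c_i]=0$. So $\sqrt n\,\bar h$ and $\sqrt{nT}\,\bar R$ converge jointly to independent normal vectors, and $\sqrt{nT}\,\nabla\vartheta(\mu_0)'\bar R\dto Z$.

Apply Lemma \ref{lem:CH} at $\mu_0$ to the term in braces. The vector $\bar h$ lies a.s.\ in the range of $\Var(h_i)$. On that range, the polynomials of degree below the order of $\br$ vanish identically. If the order is $k\le p$, then $n^{k/2}$ times the term in braces converges in law to $\Pi_k$, jointly with the other term. If the order is $\infty$, the term in braces is zero with probability tending to one.

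{\bf Part (ii)}: We encode monomials by paths, as in the determinantal representations of Valiant (1979). Let $k\ge2$ and $f(x)=\sum_l\theta_lx_{j(l,1)}\cdots x_{j(l,k)}$. Form a tree with root $1$ and, for each $l$, a separate path of $k-1$ edges leaving the root. The vertices index the regressors.

Let $H(c)$ be the symmetric weighted adjacency matrix with weight $-c_{j(l,u)}$ on the $u$-th edge of path $l$. Let $S(c)$ have the entry $\varsigma^{-k}\theta_lc_{j(l,k)}$ at the end of path $l$, and zeros elsewhere. Let $c_i$ have independent coordinates uniform on $\{\pm\varsigma\}$, with $\varsigma$ so small that $\|H(c_i)\|\le1/2$. Given $c_i$, let
\[
\bx_{it}\sim N(\bm0,I+H(c_i)),\qquad y_{it}=\bx_{it}'\{I+H(c_i)\}^{-1}S(c_i)+\upsilon_{it},
\]
independently over time as in Example 2. Then $A=I$, $\bbeta_0=\bm0$ and $(H_i,\bm s_i)=(H(c_i),S(c_i))$.

Counting walks from the root shows that $\be_1'\{-H(x)\}^{j-1}S(x)$ is zero for $j<k$ and equals $\varsigma^{-k}f(x)$ for $j=k$. Since $(\mathsf H,\mathsf s)$ has the law of $(H(\varsigma X),S(\varsigma X))$, the claim follows. For $k=1$, take one vertex, $H=0$ and $S(c)=f(c)/\varsigma$.

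The choice $f(x)=x^k$ uses $k$ regressors, and isolated vertices can be added to reach any $p\ge k$. A correctly specified model has $\bm s_i=\bm0$, and hence order $\infty$. \qed

\section{Proofs for Section \ref{sec:inf}}

\subsection{Proof of Proposition \ref{prop:ccm}}

The differences $M_i-(I+H(c_i),c_i)$ have root mean square $O_\Pr(T^{-1/2})=o_\Pr(n^{-1/2})$ over $i$, and so does their average. Hence $n\,\be_1'\hat\bbeta=n\|\bar c\|^2+o_\Pr(1)$, and
\[
\hat\bbeta=\bar c+o_\Pr(n^{-1/2}),\qquad\hat A^{-1}\be_1=\be_1+\bar c+o_\Pr(n^{-1/2}).
\]
Using $\be_1'c_i=0$, we obtain
\[
\be_1'\hat A^{-1}\bg_i(\hat\bbeta)=2c_i'\bar c+o_\Pr(n^{-1/2})
\]
in root mean square over $i$. Therefore $n^2\hat\sigma^2=4\varsigma^2n\|\bar c\|^2+o_\Pr(1)$. The result follows from $n\|\bar c\|^2/\varsigma^2\dto\chi^2_{p-1}$. \qed

\subsection{Proof of Theorem \ref{thm:inf}}

{\bf Part (i)}: Use \eqref{Z} with $L=4$. The paired blocks are more than $T/4$ periods apart, so Theorem \ref{thm:mix}(i) gives
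\begin{equation}\label{bias}
|\E\langle B,\mathcal Z_T-\Gamma\rangle|\le C\alpha(T/4)^{1-2/q}\|B\| .
\end{equation}
Let $\mathcal K$ be the common kernel of $\xi_0,\dots,\xi_4$. The left side of \eqref{bias} vanishes on $\mathcal K$. We may therefore replace $\|B\|$ by $\mathrm{dist}(B,\mathcal K)$, which is at most $C\sum_l\|\xi_l(B)\|_2$. By Lemma \ref{lem:key}, the last sum is at most $CT^2\sd(\langle B,\mathcal Z_T\rangle)$. Taking $B=B_{\bm u}$ gives
\begin{equation}\label{sb}
|\E[\bm u'\bg_i^\circ(\bbeta_0)]|\le CT^2\alpha(T/4)^{1-2/q}\,\sd\{\bm u'\bg_i^\circ(\bbeta_0)\}\qquad\text{for all }\bm u .
\end{equation}
If $V_1+V_2$ is nonsingular, then $\|\xi_0(B_{\bm u})\|_2+\|\xi_1(B_{\bm u})\|_2\ge c\|\bm u\|$. In that case Lemma \ref{lem:key} and \eqref{bias} give \eqref{sb} with $T^{1/2}$ in place of $T^2$.

For $T\ge T_0$, Lemma \ref{lem:key} shows that the kernel of $\Var\{\bg_i^\circ(\bbeta_0)\}$ is the fixed space $\{\bm u:B_{\bm u}\in\mathcal K\}$. On this space $\bm u'\bg_i^\circ(\bbeta_0)=0$ a.s. Let $k$ be its codimension. If $k=0$, then $\bbeta_0\in\mathcal C$ a.s.

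If $k\ge1$, standardize the remaining $k$ coordinates to have identity covariance. By Lemma \ref{lem:key}, they are bounded in $L^\nu$ for some $\nu>2$. By \eqref{sb}, their mean is $o(n^{-1/2})$. Their normalized sum thus converges in law to $N(\bm0,I_k)$, and their sample covariance matrix converges in probability to $I_k$. Hence, with probability tending to one, $\hat\Sigma(\bbeta_0)$ has rank $k$ and its range contains $\bar\bg(\bbeta_0)$. The statistic converges in law to $\chi^2_k$.

{\bf Part (ii)}: Let $\Lambda$, $Y_i$ and $X_n$ now refer to $M_i^\circ$, and let $\hat V$ be the sample covariance matrix of the $Y_i$. Then $X_n$ and $\hat V$ are $O_\Pr(1)$. For the linear map $\Psi_{\bb}(H,F)=F-H\bb$, we have
\[
\bar\bg(\bb)=\Psi_{\bb}(\mu_T^\circ+n^{-1/2}\Lambda X_n),\qquad\hat\Sigma(\bb)=\Psi_{\bb}\Lambda\hat V\Lambda'\Psi_{\bb}' .
\]
If $\bb\in\mathcal C$, then $\bar\bg(\bb)=n^{-1/2}\Psi_{\bb}\Lambda\hat V^{1/2}v$ for some $v$ with $\|v\|^2\le\chi^2_{p,1-\tau}$. Therefore $\Psi_{\bb}(\mu_T^\circ+n^{-1/2}\Lambda x)=\bm0$ for $x=X_n-\hat V^{1/2}v$, and $\|x\|=O_\Pr(1)$ uniformly over $\mathcal C$. With probability tending to one, this says that $\bb=\bbeta(\mu_T^\circ+n^{-1/2}\Lambda x)$ for every $\bb\in\mathcal C$. Inequality \eqref{det} and the bound $|f_k(x)|\le C\rho^\circ_{nT}(\br)\|x\|^k$ now give the first claim.

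Finally, $\|\bar\bz_j\|_4=O(T^{-1/2})$ by Theorem \ref{thm:mix}(ii), so $\|M_i^\circ-M_i\|_2=O(T^{-1})$ by \eqref{Z}. The two means, and the two covariance matrices, therefore differ by $O(T^{-1})$. The square roots of the covariance matrices differ by $O(T^{-1/2})$. Each $\|\pi_k(W)\|_2$ is a locally Lipschitz function of the mean and of this square root. The second claim follows from \eqref{rho}. \qed

\begin{thebibliography}{99}
\bibitem{AR} Anderson, T.W. and Rubin, H. (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. {\em Ann. Math. Statist.} 20, 46--63.
\bibitem{AG} Andrews, D.W.K. and Guggenberger, P. (2019). Identification- and singularity-robust inference for moment condition models. {\em Quant. Econ.} 10, 1703--1746.
\bibitem{A} Arellano, M. (1987). Computing robust standard errors for within-groups estimators. {\em Oxford Bull. Econ. Statist.} 49, 431--434.
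\bibitem{BN} Bei, X. and Navjeevan, M. (2026). Inference under first-order degeneracy. arXiv:2602.07377.
\bibitem{BR} Bhattacharya, R.N. and Rao, R.R. (1976). {\em Normal Approximation and Asymptotic Expansions}. Wiley.
\bibitem{DX} Drton, M. and Xiao, H. (2016). Wald tests of singular hypotheses. {\em Bernoulli} 22, 38--59.
\bibitem{FGLV} Fern\'andez-Val, I., Gao, W.Y., Liao, Y. and Vella, F. (2022). Dynamic heterogeneous distribution regression panel models, with an application to labor income processes. arXiv:2202.04154.
\bibitem{GK} Galvao, A.F. and Kato, K. (2014). Estimation and inference for linear panel data models under misspecification when both $n$ and $T$ are large. arXiv:1403.2085.
\bibitem{G} Gordin, M.I. (1969). The central limit theorem for stationary processes. {\em Soviet Math. Dokl.} 10, 1174--1176.
\bibitem{GH} Griliches, Z. and Hausman, J.A. (1986). Errors in variables in panel data. {\em J. Econometrics} 31, 93--118.
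\bibitem{HPS} Han, C., Phillips, P.C.B. and Sul, D. (2014). X-differencing and dynamic panel model estimation. {\em Econometric Theory} 30, 201--251.
\bibitem{Ha} Hansen, C.B. (2007). Asymptotic properties of a robust variance matrix estimator for panel data when $T$ is large. {\em J. Econometrics} 141, 597--620.
\bibitem{He} Heyde, C.C. (1967). On the influence of moments on the rate of convergence to the normal distribution. {\em Z. Wahrsch. verw. Gebiete} 8, 12--18.
\bibitem{HL} Hounyo, U. and Lin, J. (2026). Beyond Gaussian limits: panel inference with spatially and serially dependent common effects. arXiv:2605.00709.
\bibitem{LY} Liao, Y. and Yang, X. (2018). Uniform inference for characteristic effects of large continuous-time linear models. arXiv:1711.04392.
\bibitem{LS} Lu, X. and Su, L. (2023). Uniform inference in linear panel data models with two-dimensional heterogeneity. {\em J. Econometrics} 235, 694--719.
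\bibitem{Mc} McLeish, D.L. (1975). A maximal inequality and dependent strong laws. {\em Ann. Probab.} 3, 829--839.
\bibitem{Me} Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. {\em Econometrica} 89, 2143--2188.
\bibitem{OY} Okui, R. and Yanagi, T. (2019). Panel data analysis with heterogeneous dynamics. {\em J. Econometrics} 212, 451--475.
\bibitem{V} Valiant, L.G. (1979). Completeness classes in algebra. {\em Proc. 11th ACM Symposium on Theory of Computing}, 249--261.
\bibitem{Wh} White, H. (1980). Using least squares to approximate unknown regression functions. {\em Internat. Econom. Rev.} 21, 149--170.
\bibitem{Wo} Wongkew, R. (1993). Volumes of tubular neighbourhoods of real algebraic varieties. {\em Pacific J. Math.} 159, 177--184.
\bibitem{Y} Yokoyama, R. (1980). Moment bounds for stationary mixing sequences. {\em Z. Wahrsch. verw. Gebiete} 52, 45--57.
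\end{thebibliography}

\end{document}
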